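\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Notation}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of Stafford's conjecture\\ on torsion modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Moser and Philipp recently proved Stafford's conjecture that for each nonzero element $d$ of a Weyl algebra in characteristic zero, the equation $1=dR+FdS$ has a solution. We give a short proof of their theorem, including the choice of $F$ as a power of a linear form. We keep their cyclic module $Q$, but filter it by giving weight zero to $x_1$ and weight one to every other generator. The transverse variables can then be eliminated one at a time, using an ascending chain, the trace of a commutator and a linear change of variables. The proof needs no involutivity theorem, no spectral sequence and no algebraic geometry.
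\end{abstract}

\section{Introduction}

Fix a field $k$ of characteristic zero. The Weyl algebra $A_n(k)$ has generators $x_1,\dots,x_n$, $\partial_1,\dots,\partial_n$ and relations $[\partial_i,x_j]=\delta_{ij}$, $[x_i,x_j]=[\partial_i,\partial_j]=0$. We write $\mathbb V$ for the linear span of the generators, $\deg_B$ for the total (Bernstein) degree in them, and $(\ad\ell)a=[\ell,a]$.

The first assertion below is Conjecture~3.8 of Stafford \cite{Stafford1978}. The theorem is due to Albert, Moser and Philipp \cite[Theorem~1.1]{AMP}, and our purpose is to prove it by elementary means.

\begin{theorem}\label{thm:main}
Let $n\ge0$ and $0\ne d\in A_n(k)$. Then there are $F,R,S\in A_n(k)$ with
\[ 1=dR+FdS, \]
that is, $A_n(k)=dA_n(k)+FdA_n(k)$. If $n\ge1$ and $N=\deg_Bd$, then there are $\ell\in\mathbb V$ with $(\ad\ell)^Nd\neq0$, and for each of them one can take $F=\ell^N$.
\end{theorem}

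In \cite{AMP} the linear form is written $\Phi_g^{-1}(x_1)$, where $g$ is a symplectic change of variables that makes $d$ monic in $\partial_1$. Proposition~\ref{prop:monic} shows that the two descriptions give the same forms $\ell$.

\medskip
\textit{Proof sketch:}
After the preliminaries of Section~\ref{sec:prelim}, we replace $d$ in Section~\ref{sec:monic} by an operator $\tilde d$ that is monic in $\partial_1$. We must then show that $Q=A_n(k)/(\tilde dA_n(k)+x_1^N\tilde dA_n(k))$ is zero. A triangular computation in Section~\ref{sec:surj} gives $Q=Qx_1$. Section~\ref{sec:elim} contains the main argument. For our filtration, $\gr Q$ is finite over a polynomial ring $k[x_1][W]$, where $W$ is a space of linear forms in the $x_i,\partial_i$ with $i\ge2$. We take $W$ as small as possible. Since $Q=Qx_1$, a nonzero element of $k[x_1][W]$ annihilates $\gr Q$ (Lemma~\ref{lem:chain}). Taking the trace of $[\partial_1,x_1]=1$ shows that a nonzero element of $k[W]$ does so too (Lemma~\ref{lem:trace}). If that element were not constant, we could shrink $W$. Hence $Q=0$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and the cyclicity of torsion modules.

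\subsection{Related literature}

Stafford \cite{Stafford1978} proved that two elements suffice to generate any one-sided ideal of $A_n(k)$ and any finitely generated torsion module, and he observed that his conjecture would reduce the second bound to one. Cyclicity was known for holonomic modules (see \cite{Leykin2004}), but for $n\ge2$ even simple modules can fail to be holonomic \cite{Stafford1985}. Bellamy's survey \cite[Conjecture~3.4]{Bellamy} records the problem as it stood before \cite{AMP}.

The proof in \cite{AMP} works with the order filtration. It passes from $Q=Qx_1$ to $\gr Q=(\gr Q)x_1$ by two length estimates, one from a spectral sequence and one from Gabber's involutivity theorem \cite{Gabber1981}. It then shows that the characteristic variety is empty, using involutivity again and a theorem on conormal directions at infinity that is proved with valuations and K\"ahler differentials. Section~7 of \cite{AMP} also reports Lean proofs of the identity in larger classes of rings. These do not prescribe $F$, are not printed there, and have not been examined for this paper.

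From \cite{AMP} we take the monic normal form, the choice $F=x_1^N$, the module $Q$, and the plan of proving $Q=Qx_1$ first. We reprove what we need, and Section~\ref{sec:elim} replaces both length estimates and all of the geometry. Its tools are classical. Lemma~\ref{lem:chain} is a form of Nakayama's lemma for a central element, and the shrinking of $W$ is one step of Noether normalization \cite[Ch.~5, Ex.~16]{AM}. The idea of taking traces on a module over the dual numbers comes from the proof of Gabber's theorem \cite{Gabber1981}. The computation in Section~\ref{sec:surj} is the usual one with an indicial polynomial, familiar from the restriction of $D$-modules \cite{OT}.

The new point is the choice of weights, which makes these tools sufficient. The commutator $[\partial_1,x_1]$ lowers the weight by one, whereas the other nonzero commutators of generators lower it by two. To first order the transverse variables therefore commute, and we can treat them as scalars when we take the trace.

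\section{Preliminaries}\label{sec:prelim}

Modules are right modules, and a module is called \emph{finite} if it is finitely generated. We write $A=A_n(k)$. We use that $A$ is a domain and that the standard monomials $x^\alpha\partial^\beta$ form a $k$-basis \cite[Chs.~1--2]{Coutinho}. From commutative algebra we need Hilbert's basis theorem and the exactness of localization \cite{AM}. Until Section~\ref{sec:proof} we assume $n\ge1$.

\begin{convention}
Put $x=x_1$ and $p=\partial_1$. Let $Y\subseteq\mathbb V$ be the span of the \emph{transverse} generators $x_i,\partial_i$ with $i\ge2$. Both $x$ and $p$ commute with $Y$. For a subspace $W\subseteq Y$, let $C_W$ be the subalgebra generated by $x$ and $W$, and put $C=C_Y$. Then $x$ is central in $C$, $[p,C]\subseteq C$, and $A=\bigoplus_{j\ge0}p^jC$.
\end{convention}

\begin{definition}\label{def:weight}
Give $x$ \emph{weight} $0$, and give each of the other $2n-1$ generators weight $1$. Let $G_m$ be the span of the standard monomials of weight at most $m$, so that $G_m=0$ for $m<0$. The \emph{symbol} $\sigma(a)$ of a nonzero $a\in A$ is its class in $G_m/G_{m-1}$, where $m$ is least with $a\in G_m$.
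\end{definition}

Interchanging two adjacent generators in a product changes it only by a term of smaller weight. Hence $G_iG_j\subseteq G_{i+j}$, and $\gr A=\bigoplus_m G_m/G_{m-1}$ is the commutative polynomial ring in the symbols of the $2n$ generators. We keep the names $x$ and $Y$ for their images in $\gr A$ and put $\xi=\sigma(p)$. For $W\subseteq Y$ we write $k[W]$ for the polynomial subring of $\gr A$ generated by $W$. Thus $\gr A=k[x][Y][\xi]$.

\begin{convention}\label{conv:module}
For a right ideal $\mathcal I$ of $A$, let $Q=A/\mathcal I$ and let $q\in Q$ be the class of $1$. Put
\[ Q_m=qG_m,\qquad M=\gr Q=\bigoplus_m Q_m/Q_{m-1}. \]
\end{convention}

The class $\bar q\in Q_0/Q_{-1}=Q_0$ of $q$ generates $M$ over $\gr A$. In particular, $M=0$ implies $Q=0$. Since $\gr A$ is commutative, any element that annihilates $\bar q$ annihilates all of $M$. Consequently, for $0\neq a\in A$,
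\begin{equation}\label{eq:symbol-kills}
 qa=0\quad\Longrightarrow\quad M\sigma(a)=0.
\end{equation}

We also need two standard facts about passing to associated graded objects.

\begin{lemma}\label{lem:gr}
Let $W\subseteq Y$ be a subspace.
\begin{enumerate}
\item[(a)] If $0\ne a\in C_W$, then $\sigma(a)$ is a nonzero element of $k[x][W]$.
\item[(b)] If $M$ is finite over $k[x][W]$, then $Q$ is a Noetherian $C_W$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w_1,\dots,w_s$ be a basis of $W$. The commutators $[w_i,w_j]$ are scalars, so the ordered monomials $x^iw_1^{\alpha_1}\cdots w_s^{\alpha_s}$ span $C_W$. Their symbols are the corresponding monomials of $k[x][W]$, which are linearly independent. This gives (a).

(b) For a $C_W$-submodule $L\subseteq Q$, the space $\gr L=\bigoplus_m((L\cap Q_m)+Q_{m-1})/Q_{m-1}$ is a $k[x][W]$-submodule of $M$. Suppose $L\subsetneq L'$, and choose $v\in(L'\setminus L)\cap Q_m$ with $m$ minimal. The class of $v$ in $Q_m/Q_{m-1}$ is not in $\gr L$, since otherwise subtracting an element of $L$ would move $v$ into $Q_{m-1}$. So $\gr L\subsetneq\gr L'$. As $M$ is Noetherian over $k[x][W]$, there is no infinite strictly ascending chain of $C_W$-submodules in $Q$.
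\end{proof}

\section{Passing to a monic operator}\label{sec:monic}

The form $\omega(u,v)=[v,u]$ on $\mathbb V$ is symplectic. A linear automorphism $g$ of $\mathbb V$ that preserves $\omega$ respects the defining relations of $A$. It therefore extends to an algebra automorphism $\Phi_g$, and $\Phi_g$ preserves $\deg_B$. Every nonzero vector belongs to a symplectic basis \cite[Ch.~XV, \S8]{Lang}, so each nonzero $\ell\in\mathbb V$ equals $\Phi_g^{-1}(x)$ for some such $g$.

\begin{proposition}[{cf.\ \cite[Proposition~3.2]{AMP}}]\label{prop:monic}
Let $d\in A$ have $\deg_Bd=N\ge1$.
\begin{enumerate}
\item[(a)] There is a nonzero $\ell\in\mathbb V$ with $(\ad\ell)^Nd\ne0$.
\item[(b)] Let $\ell=\Phi_g^{-1}(x)$. Then $(\ad\ell)^Nd\ne0$ if and only if some nonzero scalar multiple $\tilde d$ of $\Phi_g(d)$ has the form
\begin{equation}\label{eq:monic}
 \tilde d=p^N+\sum_{j<N}p^ja_j,\qquad a_j\in C\cap G_{N-j}.
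\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Write $d=\sum c_{\alpha\beta}x^\alpha\partial^\beta$ and $\ell=\sum_i(\lambda_i\partial_i-\mu_ix_i)$. The derivation $\ad\ell$ sends $x_i$ to the scalar $\lambda_i$ and $\partial_i$ to the scalar $\mu_i$. By the Leibniz rule,
\begin{equation}\label{eq:ad}
 (\ad\ell)^Nd=N!\sum_{|\alpha|+|\beta|=N}c_{\alpha\beta}\lambda^\alpha\mu^\beta .
\end{equation}
This is a nonzero homogeneous polynomial of positive degree in $(\lambda,\mu)$. Since $k$ is infinite, (a) follows.

For (b), let $c$ be the coefficient of $p^N$ in $\Phi_g(d)$. Applying \eqref{eq:ad} to $x$ and $\Phi_g(d)$ gives
\[ \Phi_g\bigl((\ad\ell)^Nd\bigr)=(\ad x)^N\Phi_g(d)=(-1)^NN!\,c. \]
So $(\ad\ell)^Nd\neq0$ if and only if $c\ne0$. The form \eqref{eq:monic} clearly requires $c\neq0$. Conversely, let $c\ne0$. Since $\Phi_g(d)$ has total degree $N$, we have $c^{-1}\Phi_g(d)=p^N+\sum_{j<N}p^ja_j$ with $a_j\in C$ of total degree at most $N-j$. The weight of a monomial is at most its total degree, so $a_j\in G_{N-j}$.
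\end{proof}

\section{Surjectivity of $x_1$}\label{sec:surj}

In this section we show that $x$ acts surjectively on the module we want to annihilate. The reason is that left multiplication by $x^N\tilde d$ is triangular modulo the left ideal $Ax$, with nonzero scalars on the diagonal.

\begin{proposition}[{cf.\ \cite[Proposition~4.3]{AMP}}]\label{prop:surj}
If $\tilde d$ has the form \eqref{eq:monic}, then $A=x^N\tilde dA+Ax$. Hence $Q=Qx$ whenever $x^N\tilde d\in\mathcal I$.
\end{proposition}

\begin{proof}
For $c\in C$ we have $xp^jc=p^jcx-jp^{j-1}c$. Since $Ax$ is a left ideal, we can iterate this to obtain
\[ x^Np^jc\equiv(-1)^Nj(j-1)\cdots(j-N+1)\,p^{j-N}c \pmod{Ax}, \]
where the right side is zero if $j<N$. For $m\ge0$, the inclusion $[p,C]\subseteq C$ gives $\tilde d\,p^mc\in p^{N+m}c+\sum_{j<N+m}p^jC$. Therefore
\[ x^N\tilde d\,p^mc\in(-1)^N\frac{(N+m)!}{m!}\,p^mc+\sum_{j<m}p^jC+Ax. \]
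The scalar is nonzero, so induction on $m$ shows that $p^mC\subseteq x^N\tilde dA+Ax$ for all $m\ge0$.
\end{proof}

\section{Eliminating the transverse variables}\label{sec:elim}

We use Notation~\ref{conv:module} throughout this section. The goal is the following vanishing theorem, which we derive from two lemmas.

\begin{theorem}\label{thm:vanishing}
Suppose that the right ideal $\mathcal I$ contains an element $\tilde d$ of the form \eqref{eq:monic}, and that $Q=Qx$. Then $Q=0$.
\end{theorem}

\subsection{Finding annihilators of $\gr Q$}

\begin{lemma}\label{lem:chain}
Suppose that $Q=Qx$ and that $M$ is finite over $k[x][W]$ for a subspace $W\subseteq Y$. Then some nonzero $f\in k[x][W]$ annihilates $M$.
\end{lemma}

\begin{proof}
Choose $q_0=q,\,q_1,\,q_2,\dots$ in $Q$ with $q_{i+1}x=q_i$. The ascending chain $q_0C_W\subseteq q_1C_W\subseteq\cdots$ stabilizes by Lemma~\ref{lem:gr}(b). So $q_{i+1}=q_iu$ for some $i$ and some $u\in C_W$. Multiplying on the right by $x^{i+1}$, which commutes with $u$, we get
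\[ q(1-ux)=0. \]
The element $1-ux$ of $C_W$ is nonzero because $1\notin Ax$. By Lemma~\ref{lem:gr}(a) and \eqref{eq:symbol-kills}, we can take $f=\sigma(1-ux)$.
\end{proof}

The next lemma uses the action of $p$ to remove $x$ from this relation.

\begin{lemma}\label{lem:trace}
Let $W\subseteq Y$ be a subspace. Suppose that $M$ is finite over $k[x][W]$ and is annihilated by a nonzero $f\in k[x][W]$. Then some nonzero $h\in k[W]$ annihilates $M$.
\end{lemma}

\begin{proof}
We retain one more layer of the filtration than $M$ does, and put
\[ \widetilde M=\bigoplus_mQ_m/Q_{m-2}. \]
Right multiplication by $x$ induces an operator $X$ on $\widetilde M$ that preserves each summand. Right multiplication by $a\in G_1$ induces maps $Q_m/Q_{m-2}\to Q_{m+1}/Q_{m-1}$, and hence an operator $\rho_a$ of degree one. Put $P=\rho_p$ and $\eps=\rho_1$. Thus $\eps$ is induced by the inclusions $Q_m\subseteq Q_{m+1}$, and
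\begin{equation}\label{eq:exact}
 \ker\eps=\operatorname{im}\eps=\bigoplus_mQ_{m-1}/Q_{m-2},\qquad \widetilde M/\eps\widetilde M=M .
\end{equation}

For $w,w'\in W$, the operator $\rho_w\rho_{w'}-\rho_{w'}\rho_w$ sends the class of $v\in Q_m$ to the class of $v[w',w]$ in $Q_{m+2}/Q_m$. This class is zero because $[w',w]$ is a scalar. So the operators $\rho_w$ make $\widetilde M$ a module over the \emph{commutative} ring $k[W]$, and they induce the given $k[W]$-module structure on $M$. Since $x$ and $p$ commute with $W$, the operators $X$, $P$ and $\eps$ are $k[W]$-linear. Also $X$ and $P$ commute with $\eps$. Finally, $vpx-vxp=v$ gives
\begin{equation}\label{eq:comm}
 XP-PX=\eps .
\end{equation}

Let $K$ be the fraction field of $k[W]$, and put $E=\widetilde M\otimes_{k[W]}K$. Localization is exact, so \eqref{eq:exact} shows that $\ker\eps=\eps E$ on $E$ and that $E/\eps E=M\otimes_{k[W]}K$. The latter is a finite module over $K[x]/(f)$, so it has finite dimension $r$ over $K$.

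Lift a $K$-basis of $E/\eps E$ to $e_1,\dots,e_r\in E$. As $\eps$ induces an isomorphism $E/\eps E\to\eps E$, the $2r$ vectors $e_i,\eps e_i$ form a $K$-basis of $E$. In other words, $E$ is free of rank $r$ over the commutative ring $K[\eps]/(\eps^2)$. The operators $X$ and $P$ are linear over this ring, so taking traces in \eqref{eq:comm} yields
\[ 0=\operatorname{tr}(XP-PX)=r\eps\qquad\text{in }K[\eps]/(\eps^2). \]
In characteristic zero this forces $r=0$. Hence $M\otimes_{k[W]}K=0$, and $\bar qh=0$ for some nonzero $h\in k[W]$. This $h$ annihilates $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

By \eqref{eq:monic}, the symbol of $\tilde d$ is a monic polynomial of degree $N$ in $\xi$ with coefficients in $k[x][Y]$. It annihilates $M$ by \eqref{eq:symbol-kills}. Hence $\bar q,\bar q\xi,\dots,\bar q\xi^{N-1}$ generate $M$ over $k[x][Y]$.

We can therefore choose a subspace $W\subseteq Y$ of least dimension such that $M$ is finite over $k[x][W]$. By Lemmas~\ref{lem:chain} and~\ref{lem:trace}, some nonzero $h\in k[W]$ annihilates $M$.

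Suppose that $h$ has degree $e\ge1$. Regard its homogeneous part $h_e$ of degree $e$ as a polynomial function on $W^*$. Since $k$ is infinite, there is $\lambda\in W^*$ with $h_e(\lambda)\ne0$, and necessarily $\lambda\ne0$. Put $W'=\ker\lambda$ and choose $w\in W$ with $\lambda(w)=1$. Then $k[W]=k[W'][w]$ and
\[ h\in h_e(\lambda)\,w^e+\sum_{i<e}k[W']\,w^i . \]
So $k[x][W]/(h)$ is finite over $k[x][W']$, and hence so is $M$. This contradicts the choice of $W$.

Thus $h$ is a nonzero constant. It follows that $M=0$, and so $Q=0$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $d$ is a scalar, which is always the case for $n=0$, take $F=1$, $R=d^{-1}$ and $S=0$. Otherwise $n\geq1$ and $N=\deg_Bd\ge1$. Let $\ell\in\mathbb V$ be any element with $(\ad\ell)^Nd\ne0$. One exists by Proposition~\ref{prop:monic}(a). Write $\ell=\Phi_g^{-1}(x)$, take $\tilde d$ from Proposition~\ref{prop:monic}(b), and put
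\[ \mathcal I=\tilde dA+x^N\tilde dA,\qquad Q=A/\mathcal I. \]
Proposition~\ref{prop:surj} gives $Q=Qx$, so $Q=0$ by Theorem~\ref{thm:vanishing}. Applying $\Phi_g^{-1}$ to the equality $A=\mathcal I$, we obtain
\[ A=dA+\ell^NdA, \]
as required. \qed

\medskip
For completeness we add the consequence that motivated the conjecture. A module is \emph{torsion} if each of its elements is annihilated by a nonzero element of $A$.

\begin{corollary}[{\cite{Stafford1978}, \cite[Corollary~6.3]{AMP}}]\label{cor:cyclic}
For any two elements $a,b$ of a torsion $A$-module there is $F\in A$ with $aA+bA=(a+bF)A$. In particular, a finitely generated torsion module is cyclic. It is even stably cyclic: if $a_1,\dots,a_{l+1}$ generate it and $l\geq1$, then so do $a_1+a_{l+1}F,a_2,\dots,a_l$ for some $F\in A$.
\end{corollary}

\begin{proof}
Choose $d_1\ne0$ with $ad_1=0$, and then $d_2\ne0$ with $bd_1d_2=0$. The nonzero element $d=d_1d_2$ annihilates both $a$ and $b$. With $F,R,S$ as in Theorem~\ref{thm:main},
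\[ (a+bF)\,dS=bFdS=b(1-dR)=b. \]
So $(a+bF)A$ contains $b$, and hence also $a$. Taking $a=a_1$ and $b=a_{l+1}$ gives stable cyclicity, and cyclicity follows by induction on the number of generators.
\end{proof}

\section{Generalizations and open questions}

Sections~\ref{sec:surj} and~\ref{sec:elim} use only the form \eqref{eq:monic}, which places no bound on the degree of the $a_j$ in $x$. So $A=\tilde dA+x^N\tilde dA$ holds for every operator of that form, even if its Bernstein degree exceeds $N$.

Some bound on the weights of the $a_j$ is needed in Theorem~\ref{thm:vanishing}. To see this, let $n=2$, $D=p-x_2^2\partial_2$ and $u=1-xx_2$. Then $A=DA\oplus C$ and $[u,D]=ux_2$, so for $c\in C$ we have $ucD=Duc+u(x_2c+[c,D])$ with $[c,D]\in C$. Hence $\mathcal I=DA\oplus uC$ is a right ideal. It contains the monic operator $D$, and it is proper because $1\notin uC$. Nevertheless $Q=Qx$, because $c=uc+x_2cx$ for all $c\in C$.

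The degree of $F$ in Theorem~\ref{thm:main} cannot be lowered in general. If $d=p^N$ and $\deg_BF<N$, then $(\ad p)^NF=0$. This gives $Fp^N\in pA$, and so $dA+FdA\subseteq pA\neq A$.

The chain argument in Lemma~\ref{lem:chain} supplies no degree bound for $R$ and $S$, so the question of an efficient algorithm raised in \cite[Section~7]{AMP} is not answered here. Nor do we treat the extensions to smooth affine varieties and to simple filtered algebras stated there.

\end{document}
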